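\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\begin{document}

\title{The trees of maximum mean subtree order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree is \emph{optimal} if no tree of the same order has larger mean subtree order. We describe the optimal trees of every sufficiently large order $n$. They are caterpillars with between $4\log_2 n-2.19$ and $4\log_2 n-1.18$ leaves, and an explicit formula places every leaf up to a choice between two adjacent vertices. For all but $O(N^{1/2}\log^{3/2}N)$ orders $n\le N$, the optimal tree is unique and the formula gives it exactly. For every large $n$, an optimal tree can be computed in time polynomial in $\log n$. The maximum mean subtree order was known to be $n-2\log_2 n+O(1)$. We determine it with error $O((\log n/n)^{3/2})$; in particular, the bounded term is asymptotic to an explicit nonconstant periodic function of $\log_2 n$. The same trees are optimal among all connected block graphs of large order.
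\end{abstract}

\section{Introduction}

Jamison~\cite{j1,j2} introduced the mean order $M_T$ of the subtrees of a tree $T$. He proved that paths minimize it, and he asked which trees maximize it. Following Mol and Oellermann~\cite{mo}, we call a tree \emph{optimal} if it maximizes $M_T$ among all trees of its order. We write $\mu_n$ for the maximum at order $n$, and we take logarithms to base $2$.

Mol and Oellermann proved that an optimal tree has $O(\log n)$ leaves, and that a tree which is optimal among caterpillars has $\Theta(\log n)$ leaves. Cambie, Wagner and Wang~\cite{cww} showed that $\mu_n=n-2\log n+O(1)$. Jamison conjectured that optimal trees are caterpillars, and Jiang et al.~\cite{ji} recently announced a proof for all $n$. These results leave open which caterpillars are optimal, and what the bounded term in $\mu_n$ is. We answer both questions for large $n$. For an integer $\ell$, put
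\[
c_\ell=2^{-3/2}\sum_{j\equiv \ell+1 \ (\mathrm{mod}\ 2)}\frac{1}{2^{j/2}+2^{-j/2}},
\]
so that $c_\ell\approx0.801214$ for even $\ell$ and $c_\ell\approx 0.801218$ for odd $\ell$. We prove that
\begin{equation}\label{periodic}
\mu_n=n-2\log n-\omega(2\log n)+O\Big(\frac{\log n}{n}\Big),\qquad
\omega(t)=\min_{\ell\in\mathbb Z}\Big(\frac\ell2-t+c_\ell\,2^{t-\ell/2}\Big).
\end{equation}
The function $\omega$ has period $1$ and oscillates between $0.594$ and $0.616$. In an optimal tree, each end of the stem carries $\frac32\log n+\frac12\log\log n+O(1)$ leaves. The other $\log n-\log\log n+O(1)$ leaves are attached to distinct vertices, whose positions we find up to rounding.

The article is arranged as follows. Section~\ref{background} collects notation and earlier work. In Section~\ref{twigs}, we prove the \emph{Twig Lemma}, which says that every twig of an optimal tree carries many leaves. It yields a short proof of Jamison's conjecture for large $n$, so our results do not depend on~\cite{ji}. In Section~\ref{regular}, we define a family of caterpillars and estimate their means. Section~\ref{structure} contains the main results: Theorem~\ref{positions} locates the leaves of every optimal tree, and Theorem~\ref{value} determines their number and the value of $\mu_n$. In Section~\ref{unique}, we prove uniqueness for almost all $n$ and show how to resolve the rounding for every large $n$. Finally, Section~\ref{blocks} extends the results to block graphs.

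\section{Background and Preliminaries}\label{background}

Unless stated otherwise, $n$ is sufficiently large and implied constants are absolute. The \emph{stem} of a tree is obtained by deleting its leaves, and a \emph{twig} is a leaf of the stem. A \emph{caterpillar} is a tree whose stem is a path. A vertex $v$ of a tree $T$ of order $n$ is a \emph{centroid} if every component of $T-v$ has order at most $n/2$. Let $N_T$ be the number of subtrees of $T$, and put
\[
G_T(\mu)=\sum_S(|S|-\mu)=N_T(M_T-\mu),
\]
where $S$ runs over the subtrees. Thus $G_T(\mu_n)\le0$ for every tree of order $n$, with equality exactly for the optimal trees. We use the following results of Jamison~\cite{j1} and of Mol and Oellermann~\cite{mo}, respectively.

\begin{result}\label{local}
In any tree of order $n$, the subtrees containing a given vertex have mean order at least $(n+1)/2$.
\end{result}

\begin{result}\label{baton}
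For every $n$, we have $\mu_n>n-\lceil2\log n\rceil-1\geq n-2\log n-2$.
\end{result}

Suppose that $T$ is rooted at $v$. For a vertex $u$, let $T_u$ be the tree formed by $u$ and its descendants, and let $n_u$ be its order. Let $Q_u$ and $M_u$ be the number and the mean order of the subtrees of $T_u$ that contain $u$. Put
\[
q_u=Q_u+1,\qquad \xi_u=\frac{M_u}{q_u}-\frac12\log\frac{q_u}{Q_u}.
\]
The next lemma combines two known expansions; compare~\cite{ww} and~\cite{bs}.

\begin{lemma}\label{identity}
For any rooted tree of order $n$, we have $n-M_T=\frac12\log Q_v+A+B$, where
\[
A=\sum_{u\ne v}\xi_u\qquad\text{and}\qquad B=\sum_{u\ne v}\frac{Q_u}{Q_v}(M_T-M_u).
\]
Moreover, $Q_v=\prod_{u\ne v}q_u/Q_u$, and $\xi_u\ge (n_u-1)/(2q_u)$ for every $u$.
\end{lemma}

\begin{proof}
With $w$ running over the children of $u$, we have $Q_u=\prod_w q_w$ and $M_u=1+\sum_wQ_wM_w/q_w$. Induction gives
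\[
Q_v=\prod_{u\ne v}\frac{q_u}{Q_u},\qquad n-M_v=\sum_{u\ne v}\frac{M_u}{q_u}.
\]
Hence $n-M_v=\frac12\log Q_v+A$. Sorting the subtrees by their vertex nearest to $v$ gives $\sum_uQ_u(M_u-M_T)=0$, that is, $M_v-M_T=B$. The bound on $\xi_u$ follows from Result~\ref{local} and the inequality $\log(1+1/Q)\le 2/(Q+1)$ for positive integers $Q$.
\end{proof}

We close this section with more detail on the closest earlier work. Mol and Oellermann~\cite{mo} computed the optimal trees for $n\le 24$ and optimized the \emph{batons}, which are caterpillars with half of their leaves at each end of the stem. Cambie, Wagner and Wang~\cite{cww} showed that optimal trees have diameter close to $n$ and $\Theta(n^4)$ subtrees. They also improved on batons by attaching extra leaves at geometrically spaced points of the stem. The idea behind the limiting positions $x_k$ of Section~\ref{regular} is theirs, and we claim no novelty for the lower bound on $\mu_n$ that these positions give up to $o(1)$. Our contribution is the matching upper bound, the finer expansion, and the identification of the optimal trees. The proof announced in~\cite{ji} reduces a terminal arm of the tree to a broom and then uses exact polynomial certificates; a Lean formalization is reported there.

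\section{The Twig Lemma}\label{twigs}

We first find the order of magnitude of several subtree counts. Part of the following lemma is in~\cite{cww}, but we need the additional details.

\begin{lemma}\label{rough}
Let $T$ be an optimal tree of order $n$ with $\ell$ leaves, rooted at a centroid $v$.
\begin{enumerate}
\item[(i)] There are two children $u_1,u_2$ of $v$ with $q_{u_i}=\Theta(n^2)$. The product of $q_u$ over the other children of $v$ is $O(1)$.
\item[(ii)] Each of $Q_v$, $N_T$ and $2^\ell$ is $\Theta(n^4)$, and $\sum_{u\ne v}Q_u=O(n^3)$.
\item[(iii)] Every internal vertex lies in $\Omega(n^4)$ subtrees.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\neq v$ we have $M_u\le n/2$, so Result~\ref{baton} gives
\begin{equation}\label{Bbound}
B\ge \frac n3\sum_{u\ne v}\frac{Q_u}{Q_v}.
\end{equation}
By Lemma~\ref{identity} and Result~\ref{baton}, $Q_v\le16n^4$ and $A=O(\log n)$. Since $2^\ell\le Q_v$, also $\ell=O(\log n)$. If $u\neq v$ and $T_u$ contains a descending path with $r$ vertices, then summing the bound on $\xi$ along this path gives
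\begin{equation}\label{path}
A\ge\frac{1}{2q_u}\binom r2.
\end{equation}

Call a vertex $u\ne v$ \emph{heavy} if $n_u\ge n^{0.7}$. We can take $r\ge n_u/\ell$ in (\ref{path}), so a heavy vertex has $q_u\ge n^{1.4-o(1)}$. Since $Q_v\le16n^4$, among any three heavy vertices one is an ancestor of another. The other vertices of $T-v$ form at most $\ell$ trees $T_u$, each of order less than $n^{0.7}$. So there are $n-o(n)$ heavy vertices. As $v$ is a centroid, they form two descending paths, each with at least $n/3$ vertices, starting at distinct children $u_1,u_2$ of $v$.

Write $q_{u_i}=t_in^2$, and let $q$ be the product in (i). Applying (\ref{path}) to the two disjoint paths gives $A\ge\frac1{40}(1/t_1+1/t_2)$. By Lemma~\ref{identity} and Result~\ref{baton},
\[
2\ge\frac12\log q+\sum_{i=1}^2\Big(\frac12\log t_i+\frac1{80t_i}\Big)+\frac A2+B.
\]
The function $\frac12\log t+1/(80t)$ is bounded below, and tends to infinity as $t\to0$ or $t\to\infty$. Hence $t_i=\Theta(1)$, and $q$, $A$, $B$ are all $O(1)$. This proves (i) and shows that $Q_v=\Theta(n^4)$. Now (\ref{Bbound}) gives $\sum_{u\ne v}Q_u=O(n^3)$, so $N_T=\Theta(n^4)$.

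An internal vertex $u\neq v$ has $1/Q_u\le4\xi_u$. So the product of $q_u/Q_u$ over all such vertices is $O(1)$. This product equals $Q_v/2^\ell$, which completes (ii). Finally, the number of subtrees containing both $v$ and an internal vertex $w$ is $Q_v\prod Q_u/q_u$, where $u\ne v$ runs over the path from $v$ to $w$. This proves (iii).
\end{proof}

\begin{lemma}\label{step}
We have $\mu_{n+1}\ge\mu_n+1-O(1/n)$.
\end{lemma}

\begin{proof}
Let $T$ be as in Lemma~\ref{rough}, and obtain $T'$ by subdividing $vu_1$. The subtrees of $T$ containing this edge gain one vertex. The other $O(n^3)$ subtrees of $T$ are unchanged. There are $1+Q_{u_1}+Q_v/q_{u_1}=O(n^2)$ further subtrees of $T'$. Hence $G_{T'}(\mu_n+1)\ge-O(n^3)$, and we divide by $N_{T'}=\Omega(n^4)$.
\end{proof}

A twig with $k$ leaves multiplies the number of subtrees through its neighbour in the stem by $2^k+1$. Leaves attached directly to that neighbour can only supply powers of $2$. We therefore compare the twig with a weighted average of two replacements.

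\begin{lemma}[Twig Lemma]
If a twig of an optimal tree of order $n$ is adjacent to $k$ leaves, then $2^k=\Omega(n\log n)$.
\end{lemma}

\begin{proof}
Let $T$ be the tree, let $\mu=\mu_n$, and let $w$ be the neighbour of the twig in the stem. Obtain $R$ from $T$ by deleting the twig and its leaves. Obtain $T_1$ and $T_2$ from $R$ by attaching $k$ and $k+1$ leaves to $w$, respectively. Their orders are $n-1$ and $n$.

Suppose that $N_0$ subtrees of $R$ contain $w$, and that their mean order is $\mu+d$. Suppose that $Z$ subtrees of $R$ avoid $w$, and that they contribute $G_0$ to $G_T(\mu)$. Then
\begin{align*}
G_T(\mu)&=G_0+N_0\big[d+2^k(d+1+\tfrac k2)\big]+2^k(1+\tfrac k2-\mu)+k(1-\mu),\\
G_{T_1}(\mu-1)&=G_0+Z+2^kN_0(d+1+\tfrac k2)+k(2-\mu),\\
G_{T_2}(\mu)&=G_0+2^{k+1}N_0(d+\tfrac{k+1}2)+(k+1)(1-\mu).
\end{align*}
Since $k=O(\log n)$, it follows that
\begin{align*}
&(1-2^{-k})G_{T_1}(\mu-1)+2^{-k}G_{T_2}(\mu)-G_T(\mu)\\
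&\qquad=\tfrac k2N_0+(1-2^{-k})(Z+k)+2^k(\mu-1-\tfrac k2)-2^{-k}(\mu-1)\ \ge\ \tfrac k2N_0.
\end{align*}
Here $G_T(\mu)=0$ and $G_{T_2}(\mu)\le0$. By Lemma~\ref{step} and $N_{T_1}\le N_T$,
\[
G_{T_1}(\mu-1)\le N_{T_1}(\mu_{n-1}-\mu_n+1)\le O(n^3).
\]
Thus $kN_0=O(n^3)$. But $(2^k+1)N_0=\Omega(n^4)$ by Lemma~\ref{rough}(iii). So $2^k=\Omega(kn)$, and the lemma follows.
\end{proof}

\begin{corollary}\label{caterpillar}
Every optimal tree of sufficiently large order is a caterpillar.
\end{corollary}

\begin{proof}
By the Twig Lemma and Lemma~\ref{rough}(i), every twig lies in $T_{u_1}$ or $T_{u_2}$. Two twigs in the same $T_{u_i}$ would give $q_{u_i}=\Omega(n^2\log^2n)$. So the stem has at most two leaves.
\end{proof}

\section{Regular caterpillars}\label{regular}

Let $T$ be a caterpillar of order $n$ with $\ell$ leaves and stem $v_1\dots v_m$. We put
\[
m=n-\ell,\qquad L=n-\frac\ell2,\qquad \theta=\frac{L^2}{2^{\ell/2}},\qquad \delta=L-M_T,\qquad \eta=\sqrt{\frac{\log n}{n}}.
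\]
Number the leaves so that leaf $k$ is attached to $v_{p_k}$, where $1=p_1\le\dots\le p_\ell=m$. For $0\le e\le m$, let $a_e$ be the number of leaves attached to $v_1,\dots,v_e$. Put $b_e=\ell-a_e$ and $h_e=e+a_e/2$.

There are $2^{a_f-a_e}$ subtrees that meet the stem in $v_{e+1}\dots v_f$, and their mean order is $h_f-h_e$. Therefore
\begin{equation}\label{G}
G_T(\mu)=\ell(1-\mu)+\sum_{0\le e<f\le m}2^{a_f-a_e}(h_f-h_e-\mu).
\end{equation}
Define
\begin{align*}
U&=\sum_{0<e<m}2^{-a_e},& S_1&=\sum_{0<e<m}\big(2^{-a_e}h_e+2^{-b_e}(L-h_e)\big),\\
U'&=\sum_{0<e<m}2^{-b_e},& S_2&=\sum_{0<e<f<m}2^{-a_e-b_f}(h_e+L-h_f).
\end{align*}
Counting subtrees in the same way, and taking $\mu=L$ in (\ref{G}), we obtain
\begin{equation}\label{delta}
\begin{split}
2^{-\ell}N_T&=1+U+U'+\sum_{0<e<f<m}2^{-a_e-b_f}+2^{-\ell}\ell,\\
2^{-\ell}N_T\,\delta&=S_1+S_2+2^{-\ell}\ell(L-1).
\end{split}
\end{equation}

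We now introduce the numbers that describe the optimal trees. For $k\in\mathbb Z$, put
\[
x_k=\frac1{1+2^{\ell+1-2k}},\qquad y_k=x_kL-\frac k2.
\]
Note that $x_{\ell+1-k}=1-x_k$ and $2^{\ell/2-k}=\sqrt{(1-x_k)/(2x_k)}$. Define a step function on $(0,1)$ by
\[
\varphi(t)=2^{\ell/2-k}\quad\text{for }x_k\le t<x_{k+1}.
\]
It depends only on the parity of $\ell$. We have $\varphi(t)=\Theta(\sqrt{(1-t)/t})$, and $\varphi(1-t)=1/\varphi(t)$ except at the points $x_k$. Write $c=c_\ell$. Since $\varphi(t)=\sum_{k:\,x_k>t}2^{\ell/2-k}$, termwise integration and symmetry give
\begin{equation}\label{moments}
c=2^{-3/2}\sum_{k\in\mathbb Z}\sqrt{x_k(1-x_k)},\qquad\int_0^1\varphi(t)\,dt=2c,\qquad\int_0^1t\varphi(t)\,dt=\frac c2.
\end{equation}
Finally, put
\begin{align*}
I(x)&=\int_0^x(1-x+t)\varphi(t)\,dt,&
\gamma(x)&=c(1-2x)+xI(x)-(1-x)I(1-x),\\
\beta&=\iint_{\substack{t,t'>0\\t+t'<1}}(t+t')\varphi(t)\varphi(t')\,dt\,dt',&
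F_n(\ell)&=L-c\theta+\frac{3c\theta+(4c^2-\beta)\theta^2}{L},
\end{align*}
and
\begin{equation}\label{z}
z_k=y_k+1-\tfrac32x_k+\theta\gamma(x_k).
\end{equation}
Since $\gamma(1-x)=-\gamma(x)$, we have $z_k+z_{\ell+1-k}=m$.

\begin{definition}
An index $k$ is \emph{middle} if $\ell/4<k<3\ell/4+1$. For real $w$, let $\langle w\rangle=\min\{m,\max\{1,\lceil w\rceil\}\}$.
\begin{enumerate}
\item A caterpillar has \emph{type} $(w_k)$ if $p_k=1$ and $p_{\ell+1-k}=m$ for $k\le\ell/4$, and $p_k=\langle w_k\rangle$ for every middle $k$.
\item A caterpillar is \emph{regular} if $\theta=\Theta(1)$ and it has type $(w_k)$ with $w_k=y_k+O(1)$ uniformly in $k$.
\item For $\theta=\Theta(1)$, we write $C(n,\ell)$ for the caterpillar of type $(z_k)$.
\end{enumerate}
\end{definition}

Estimates for regular caterpillars depend only on the constants implicit in this definition. Reversing the stem preserves regularity, since $m-y_{\ell+1-k}=y_k+\frac12$. The next lemma shows that $\langle w_k\rangle$ is nondecreasing on middle indices whenever $\theta=\Theta(1)$ and $w_k=y_k+O(1)$. In particular, $C(n,\ell)$ is well defined and regular.

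\begin{lemma}\label{spacing}
Let $\ell\ge16$, and let $k<k'$ be middle indices. Then $y_k<-\ell/16$, or $y_{k'}>m+\ell/16$, or $y_{k'}-y_k\ge\ell/16-1$.
\end{lemma}

\begin{proof}
If the first two alternatives fail, then $x_kL\ge\ell/16$ and $(1-x_{k'})L\ge\ell/16-\frac12$. For every $i$, one of $x_i$ and $1-x_{i+1}$ is at least $\frac13$, so
\begin{equation}\label{gap}
x_{i+1}-x_i=3x_i(1-x_{i+1})\ge\min\{x_i,1-x_{i+1}\}.
\end{equation}
Hence $y_{i+1}-y_i\ge\ell/16-1$ for $k\le i<k'$.
\end{proof}

\begin{lemma}\label{estimate}
If $T$ is regular, then $M_T=F_n(\ell)+O(\eta^3)$. Moreover, if $0<x<1$, $0<e<m$ and $e=xL+O(\log n)$, then
\begin{equation}\label{partial}
\sum_{0<f<e}2^{-a_f}\big((1-x)L+h_f\big)=\theta I(x)+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
We compare sums with integrals. The intervals
\[
J_e=[h_e-\tfrac12,h_e+\tfrac12]\quad(0<e<m),\qquad
\Gamma_k=[p_k+\tfrac k2-1,p_k+\tfrac k2-\tfrac12]\quad(1\le k\le\ell)
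\]
tile $[\frac12,L-\frac12]$. If $1<p_k<m$, then $\Gamma_k$ lies within $O(1)$ of $x_kL$. Otherwise, both $\Gamma_k$ and $x_kL$ lie within $O(\log n)$ of $0$ or $L$.

Let $h\in J_e$ and $k=a_e$. Then $h$ and $L-h$ are at least $\ell/8-O(1)$. From $p_k\le e<p_{k+1}$ and regularity, we get
\[
x_kL-O(1)\le h\le x_{k+1}L+O(1).
\]
(For indices that are not middle, use $x_iL=O(1/n)$ when $i\le\ell/4$, and its mirror image.) By (\ref{gap}), consecutive points $x_iL$ near $h$ are $\Omega(\log n)$ apart. So $h$ lies in $[x_kL,x_{k+1}L)$, or else it lies in an adjacent such interval, within $O(1)$ of their common endpoint. We also note that, by summing geometric series,
\begin{equation}\label{geometric}
\sum_{k:\ 1\le x_kL\le L-1}\big(2^{-k}+2^{k-\ell}\big)=O(n^{-3/2}).
\end{equation}

Put $\lambda(h)=2^{-\ell/2}\varphi(h/L)$. This equals $2^{-k}$ on $[x_kL,x_{k+1}L)$, and it is $O(n^{-3/2}h^{-1/2})$. Let $\tilde\lambda$ equal $2^{-a_e}$ on each $J_e$ and $0$ elsewhere. Then $\tilde\lambda\le2\lambda$. The two functions agree except within $O(\log n)$ of $0$ or $L$ and within $O(1)$ of the points $x_kL$. By (\ref{geometric}),
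\[
\int_0^L|\lambda-\tilde\lambda|=O\big(n^{-3/2}\sqrt{\log n}\big)=O(\eta/n).
\]
Symmetrically, the function $\tilde\lambda'$ that equals $2^{-b_e}$ on $J_e$ is equally close to $\lambda(L-h)$. Since $U=\int\tilde\lambda$ and $U'=\int\tilde\lambda'$, both equal $2c\theta/L+O(\eta/n)$ by (\ref{moments}).

The left side of (\ref{partial}) is $\int_0^{h_e-1/2}\tilde\lambda(h)((1-x)L+h)\,dh$. Replacing $\tilde\lambda$ by $\lambda$, and then the upper limit by $xL$, changes it by $O(\eta)$. This proves (\ref{partial}). Similarly, the squares $J_e\times J_e$ contribute $O(n^{-2})$ to the next integral, so
\[
S_2=\iint_{h<h'}\tilde\lambda(h)\tilde\lambda'(h')(h+L-h')\,dh\,dh'+O(n^{-2})=\frac{\beta\theta^2}{L}+O(\eta/n).
\]

It remains to estimate $S_1$. Put $\Psi_k(h)=2^{-k}h+2^{k-\ell}(L-h)$, so that $S_1=\sum_e\int_{J_e}\Psi_{a_e}$. Let $\Psi$ equal $\Psi_k$ on $[x_kL,x_{k+1}L]$. This defines a continuous function, because
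\[
\Psi_{k-1}(x_kL)=\Psi_k(x_kL)=\frac{3\theta}{L}\sqrt{\frac{x_k(1-x_k)}2}.
\]
Almost everywhere, $\Psi(h)=h\lambda(h)+(L-h)\lambda(L-h)$. So (\ref{moments}) gives $\int_0^L\Psi=c\theta$ and $\sum_{k\in\mathbb Z}\Psi(x_kL)=6c\theta/L$.

The slopes of $\Psi_{k-1}$ and $\Psi_k$ are $O(2^{-k}+2^{k-\ell})$. By (\ref{geometric}), we make a total error of $O(n^{-3/2})$ if we replace $\Psi_{a_e}$ by $\Psi$ on every $J_e$, and replace $\int_{\Gamma_k}\Psi$ by $\frac12\Psi(x_kL)$ whenever $1<p_k<m$. Also $\Psi(h)=O(n^{-2}\sqrt{h(L-h)})$. So the points within $O(\log n)$ of $0$ or $L$ contribute $O(\eta^3)$ to both $\int\Psi$ and $\sum\Psi(x_kL)$. Hence
\[
S_1=\int_0^L\Psi-\frac12\sum_{k\in\mathbb Z}\Psi(x_kL)+O(\eta^3)=c\theta-\frac{3c\theta}L+O(\eta^3).
\]
The double sum in (\ref{delta}) is at most $UU'=O(n^{-2})$. Substituting our estimates into (\ref{delta}) gives
\[
\delta=\frac{c\theta-3c\theta/L+\beta\theta^2/L}{1+4c\theta/L}+O(\eta^3)=L-F_n(\ell)+O(\eta^3).\qedhere
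\]
\end{proof}

\section{The structure of optimal trees}\label{structure}

We now show that an optimal tree is regular, and then use Lemma~\ref{estimate} to sharpen this statement. Both steps use the same operation: moving one leaf across one edge of the stem.

\begin{theorem}\label{positions}
Let $T$ be an optimal tree of sufficiently large order $n$, with $\ell$ leaves. Then $\theta=\Theta(1)$, and $T$ is a caterpillar of type $(z_k+\varepsilon_k)$, where $z_k$ is given by (\ref{z}) and $\varepsilon_k=O(\sqrt{\log n/n})$ uniformly in $k$. Each of $v_2,\dots,v_{m-1}$ carries at most one leaf.
\end{theorem}

\begin{proof}
By Corollary~\ref{caterpillar} and Lemma~\ref{rough}, $T$ is a caterpillar with $\theta=\Theta(1)$ and $N_T=O(2^\ell)$. By the Twig Lemma, $v_1$ and $v_m$ each carry more than $\ell/4$ leaves. Result~\ref{baton} and (\ref{delta}) show that $\delta$, $S_1$, $U$ and $U'$ are nonnegative and $O(1)$.

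Let $0<e<m$. We consider two situations, in each of which $k$ is a middle index:
\begin{itemize}
\item[(R)] leaf $k$ is the last leaf at $v_e$, and we move it to $v_{e+1}$;
\item[(L)] leaf $k$ is the first leaf at $v_{e+1}$, and we move it to $v_e$.
\end{itemize}
In either situation, the two trees involved have $a_e=k-1$ and $a_e=k$, and they agree in all other $a_f$. Put $s=e+(k-1)/2$. By (\ref{G}), the value of $G$ at $\mu_n=L-\delta$ for the tree with $a_e=k-1$, minus its value for the tree with $a_e=k$, is
\begin{equation}\label{Delta}
\Delta=2^{k-1}(L-s-\delta-1+X)-2^{\ell-k}(s-\delta-\tfrac12+Y),
\end{equation}
where
\[
X=\sum_{0<f<e}2^{-a_f}(L-s-\delta-1+h_f),\qquad
Y=\sum_{e<f<m}2^{-b_f}(s-\delta-\tfrac12+L-h_f).
\]
As $T$ is optimal, $\Delta\le0$ in (R) and $\Delta\ge0$ in (L). Both $s$ and $L-s$ are at least $\ell/8$. Hence $0\le X\le U(L-s)+S_1$ and $0\le Y\le U's+S_1$.

\medskip\noindent\textbf{Step 1: $X$ and $Y$ are bounded.}
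In (L), equation (\ref{Delta}) gives $2^{\ell-k}s=O(2^k(L-s))$. Therefore
\[
2^{-a_e}=O(n^{-3/2}e^{-1/2})
\]
whenever $v_{e+1}$ carries a leaf. The same bound holds for every $0<e<m$: pass to the least $e'\ge e$ such that $v_{e'+1}$ carries a leaf, and note that $a_{e'}=a_e$. Summing gives $U=O(1/n)$, and symmetrically $U'=O(1/n)$. Thus $X$ and $Y$ are $O(1)$.

Dividing (\ref{Delta}) by $2^{k-1}+2^{\ell-k}$ gives $\zeta-e$, where
\begin{equation}\label{zeta}
\zeta=y_k+1-\tfrac32x_k+(1-2x_k)\delta+x_kX-(1-x_k)Y.
\end{equation}
So $e\ge\zeta$ in (R) and $e\le\zeta$ in (L). In both situations $\zeta=y_k+O(1)$.

\medskip\noindent\textbf{Step 2: $T$ is regular.}
Suppose that $1<e<m$ and that $v_e$ carries leaves $k,\dots,k'$. Applying (L) at $e-1$ and (R) at $e$ gives $y_k\ge e-O(1)$ and $y_{k'}\le e+O(1)$. Lemma~\ref{spacing} forces $k=k'$, and then $p_k=y_k+O(1)$.

Applying (R) at $e=1$ gives $y_{a_1}\le O(1)$. By Lemma~\ref{spacing}, every middle $k<a_1$ has $y_k\le-\ell/16+O(1)$, so $p_k=1=\langle z_k\rangle$. The leaves at $v_m$ are treated symmetrically. Hence $T$ is regular.

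\medskip\noindent\textbf{Step 3: the exact positions.}
In (R) and (L), both $e$ and $s$ are now $x_kL+O(\log n)$. Apply Lemma~\ref{estimate} to $T$ and to its reversal. Since $U$ and $U'$ are $O(1/n)$, we get
\[
\delta=c\theta+O(1/n),\qquad X=\theta I(x_k)+O(\eta),\qquad Y=\theta I(1-x_k)+O(\eta).
\]
So (\ref{zeta}) becomes $\zeta=z_k+O(\eta)$. If $1<p_k<m$, then (R) and (L) give
\[
z_k-O(\eta)\le p_k\le z_k+1+O(\eta).
\]
For $k=a_1$, (R) gives $z_k\le1+O(\eta)$, and the first leaf at $v_m$ is symmetric. The remaining middle indices were settled in Step 2. In every case, $p_k=\langle z_k+\varepsilon_k\rangle$ with $\varepsilon_k=O(\eta)$.
\end{proof}

It remains to find $\ell$. Regard $n$ as a real variable for the moment. For $\theta=\Theta(1)$, the definition of $F_n$ gives
\begin{equation}\label{difference}
F_n(\ell+1)-F_n(\ell)=-\frac12+\Big(c_\ell-\frac{c_{\ell+1}}{\sqrt2}\Big)\theta+O(1/n).
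\end{equation}
The derivative of this difference with respect to $n$ is positive and $\Theta(1/n)$. So for large $\ell$, the difference has exactly one zero $n=\nu_\ell$ in the range $1\le\theta\le4$, and
\[
\nu_\ell=\frac\ell2+\frac{2^{\ell/4}}{\sqrt{2c_\ell-\sqrt2\,c_{\ell+1}}}+O(1).
\]

\begin{theorem}\label{value}
We have
\[
\mu_n=\max\{F_n(\ell):\ \ell\le n,\ 1\le\theta\le3\}+O\big((\log n/n)^{3/2}\big).
\]
If an optimal tree of order $n$ has $\ell$ leaves, then $\nu_{\ell-1}-o(1)\le n\le\nu_\ell+o(1)$. In particular, (\ref{periodic}) holds, and for large $n$,
\[
4\log n-2.19<\ell<4\log n-1.18.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{positions} and Lemma~\ref{estimate}, $\mu_n=F_n(\ell)+O(\eta^3)$. For every $\ell'=\ell+O(1)$, the tree $C(n,\ell')$ shows that $\mu_n\ge F_n(\ell')-O(\eta^3)$. Take $\ell'=\ell\pm1$ and use (\ref{difference}). For both parities, $1/(2c_\ell-\sqrt2c_{\ell+1})$ lies between $2.1306$ and $2.1307$. We deduce that
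\[
1.506<\theta<2.131.
\]
This proves the formula for $\mu_n$. It also gives the numerical bounds on $\ell$, since $4\log n-\ell=2\log\theta+o(1)$. As the derivative of (\ref{difference}) is $\Theta(1/n)$, the same two comparisons give $\nu_{\ell-1}-O(n\eta^3)\le n\le\nu_\ell+O(n\eta^3)$, and $n\eta^3=o(1)$.

Finally, for $1\le\theta\le3$ we have $F_n(\ell)=n-\ell/2-c_\ell n^22^{-\ell/2}+O(\log n/n)$. Comparing consecutive terms as above shows that the minimum defining $\omega(2\log n)$ is attained in this range. This proves (\ref{periodic}).
\end{proof}

At the minimizing $\ell$ we have $\omega(t)=\log c_\ell+r-\log r$, where $r=c_\ell2^{t-\ell/2}$. As $t$ varies, $r$ sweeps approximately the interval $[1.207,1.707]$. This gives the range of $\omega$ stated in the introduction.

\begin{corollary}
In an optimal tree, each end of the stem carries $\frac32\log n+\frac12\log\log n+O(1)$ leaves. There are $\log n-\log\log n+O(1)$ vertices of degree $3$, and all other internal vertices have degree $2$.
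\end{corollary}

\begin{proof}
For $k=a_1$, Theorem~\ref{positions} gives $x_kL=O(\log n)$ and $x_{k+1}L=\Omega(\log n)$. Hence $4^k=\Theta(n^3\log n)$. The other end is symmetric, and $\ell=4\log n+O(1)$.
\end{proof}

\section{Uniqueness and exact computation}\label{unique}

Theorem~\ref{positions} fixes $p_k$ unless $z_k$ is very close to an integer. We show that this is rare.

\begin{theorem}\label{uniqueness}
For all but $O(N^{1/2}\log^{3/2}N)$ integers $n\le N$, the only optimal tree of order $n$, up to isomorphism, is $C(n,\ell)$, where $\nu_{\ell-1}<n\le\nu_\ell$.
\end{theorem}

\begin{proof}
Discard boundedly many small $n$, and the $O(\log N)$ values of $n$ within distance $1$ of some $\nu_\ell$. By Theorem~\ref{value}, every optimal tree then has the stated number of leaves. Let $K$ be the constant for which $|\varepsilon_k|\le K\eta$ in Theorem~\ref{positions}. Say that $n$ is \emph{bad for} a middle index $k<(\ell+1)/2$ if $z_k$ is within $K\eta$ of an integer.

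Suppose that $n$ is bad for no $k$. Since $z_k+z_{\ell+1-k}=m$, Theorem~\ref{positions} fixes all leaves with index other than $(\ell+1)/2$, and it places them symmetrically. If $\ell$ is odd, then $z_{(\ell+1)/2}=m/2$, so the remaining leaf is attached to a central vertex of the stem. When there are two central vertices, they give isomorphic trees. So the optimal tree is $C(n,\ell)$.

To count the bad values, fix $\ell$ and $k$, and put $P=2^{\ell/4}$. The relevant $n$ form an interval on which $n=\Theta(P)$. The number $r=1/x_k$ is an integer, and as a function of $n$,
\[
z_k=\frac nr+\gamma(x_k)\,\theta+\text{constant}.
\]
The function $\gamma$ is bounded, and Appendix~\ref{gamma} shows that $\gamma(x_k)>1/200$. Also, $\theta$ increases by $\Theta(1/P)$ when $n$ increases by $1$.

If $r\le\sqrt P$, then consider each residue class of $n$ modulo $r$. On it, $n/r$ is constant modulo $1$, while $\gamma(x_k)\theta$ crosses a bounded range in steps of size $\Theta(r/P)$. So the class contains $O(\eta P/r+1)$ bad values. If $r>\sqrt P$, then put $\tau=1/r+1/P$. Now $z_k$ increases in steps of size $\Theta(\tau)$ and crosses $O(\tau P)$ integers. So there are $O(\tau P(\eta/\tau+1))$ bad values. In both cases the total is $O(\sqrt{P\ell})$. Summing over $k$, and then over $\ell\le4\log N$, completes the proof.
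\end{proof}

For the exceptional orders, the remaining choices interact, but they can be made efficiently. We use the following standard fact; see~\cite{kz}.

\begin{result}\label{cut}
Let a function of finitely many variables in $\{0,1\}$ be a sum of rational-valued terms, each involving at most two variables. If every term $E$ in two variables satisfies $E(0,0)+E(1,1)\le E(0,1)+E(1,0)$, then the function can be minimized in polynomial time by a minimum cut computation.
\end{result}

\begin{theorem}\label{algorithm}
For every sufficiently large $n$, the exact value of $\mu_n$, and the positions $p_1,\dots,p_\ell$ of an optimal tree, can be computed in time polynomial in $\log n$.
\end{theorem}

\begin{proof}
We try each of the $O(1)$ values of $\ell$ with $1\le\theta\le3$. Compute rational numbers $z_k'$ within $\frac1{10}$ of $z_k$; this needs $\gamma$ only to a fixed accuracy. By Theorem~\ref{positions}, we may restrict to the candidates in which each middle $p_k$ equals $e_k=\langle z_k'-\frac13\rangle$ or $\langle z_k'+\frac13\rangle$. When these two numbers differ, write $p_k=e_k+\sigma_k$ with $\sigma_k\in\{0,1\}$. By Lemma~\ref{spacing}, the $e_k$ of this kind are distinct, we have $a_{e_k}=k-\sigma_k$, and all other $a_e$ are fixed. Every candidate is regular, so its mean lies in $[L-3,L]$.

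Let $\mu\in[L-3,L]$ be rational. By (\ref{G}), $-G_T(\mu)$ is a sum of terms involving at most two of the $\sigma_k$. The only term involving both $\sigma_k$ and $\sigma_{k'}$, where $k<k'$, is
\[
\rho(k'-k+\sigma_k-\sigma_{k'}),\qquad\text{where }\rho(d)=2^d\big(\mu-e_{k'}+e_k-\tfrac d2\big).
\]
For $d=k'-k$ we have $d\le\ell/2+1$, while $\mu\ge m+\ell/2-3$. Therefore
\[
\rho(d+1)+\rho(d-1)-2\rho(d)=2^{d-1}\big(\mu-e_{k'}+e_k-\tfrac d2-\tfrac32\big)>0,
\]
and Result~\ref{cut} applies. The coefficients can be computed in time polynomial in $\log n$, since $a_e$ is constant on $O(\log n)$ intervals of values of $e$.

We can thus decide whether some candidate has mean at least $\mu$, and find one if so. Distinct means of candidates differ by $\Omega(n^{-8})$. So $O(\log n)$ rounds of bisection on $\mu$ find a best candidate, and (\ref{G}) gives its exact mean.
\end{proof}

\section{Optimal block graphs}\label{blocks}

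A \emph{block graph} is a connected graph all of whose blocks are complete. For such graphs, the analogue of $M_T$ is the mean size of a nonempty vertex set that induces a connected subgraph. Balodis, Kroeker, Mol and Oellermann~\cite{bkmo} conjectured that for $n\ge5$, every block graph of order $n$ that maximizes this mean is a caterpillar. We confirm their conjecture for large $n$.

\begin{theorem}
For sufficiently large $n$, the block graphs of order $n$ with maximum mean are exactly the optimal trees.
\end{theorem}

\begin{proof}
Let $H$ attain the maximum $\mu$. Then $n-\mu=O(\log n)$ by Result~\ref{baton}. Suppose that $H$ has a block with vertices $u_1,\dots,u_t$, where $t\ge3$. Deleting the edges of this block leaves components $H_1,\dots,H_t$ with $u_i\in H_i$. We may assume that $H_1$ is the largest.

Suppose first that $|H_1|>n-\mu$. Delete the edges of the block that are not incident with $u_1$. The result is a block graph with no new connected sets. At least one connected set is lost. Every lost set avoids $H_1$, so it has size less than $\mu$. Hence the mean increases, a contradiction.

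So $t\ge n/(n-\mu)$. A vertex of $H_i$ farthest from $u_i$ is not a cut vertex of $H$, so its neighbours form a clique. Deleting it from a connected set of size at least $2$ leaves a connected set. It therefore lies in at most two thirds of the connected sets. Summing over $i$ gives $n-\mu\ge t/3$. Thus $(n-\mu)^2\ge n/3$, again a contradiction. So $H$ is a tree.
\end{proof}

\section{Concluding remarks}

We have described the trees of maximum mean subtree order for all sufficiently large orders, and determined the maximum up to $O((\log n/n)^{3/2})$. Two points remain open. First, we have not computed how large $n$ must be, so our results do not cover the orders between the computations of~\cite{mo} and that threshold. Second, for the exceptional orders in Theorem~\ref{uniqueness}, an optimal tree is given by the algorithm of Theorem~\ref{algorithm} rather than by a closed formula. We do not know whether it is unique for all such orders.

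\appendix

\section{Showing that $\gamma(x_k)>1/200$ when $x_k<1/2$}\label{gamma}

By (\ref{moments}), $I(1-x)=2cx+\frac c2-\int_{1-x}^1(x+t)\varphi(t)\,dt$. Hence
\[
\gamma(x)=c\Big(\frac12-\frac72x+2x^2\Big)+xI(x)+(1-x)\int_{1-x}^1(x+t)\varphi(t)\,dt.
\]
The last two terms are nonnegative, and $0.8<c<0.8013$. If $x_k<\frac12$, then one of three cases holds.

\medskip\noindent\textbf{Case 1:} $x_k\le\frac19$. The first term alone is at least $11c/81>0.1$.

\medskip\noindent\textbf{Case 2:} $x_k=\frac15$. Here $\varphi\ge2^{3/2}$ on $(0,\frac15)$, so $I(\frac15)\ge2^{3/2}\cdot\frac9{50}>0.509$. Thus
\[
\gamma(\tfrac15)>-\tfrac{3}{25}c+0.1018>0.005.
\]

\noindent\textbf{Case 3:} $x_k=\frac13$. Here $\varphi$ is at least $2$, $4$, $8$ and $16$ to the left of $\frac13$, $\frac19$, $\frac1{33}$ and $\frac1{129}$, respectively. So
\[
I(\tfrac13)\ge\tfrac59+\tfrac23\big(\tfrac29+\tfrac4{33}+\tfrac8{129}\big)>0.82.
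\]
Also $\varphi=\frac12$ on $(\frac23,\frac89)$ and $\varphi=\frac14$ on $(\frac89,\frac{32}{33})$. So the last integral is at least $\frac{10}{81}+\frac2{81}>0.14$. Thus
\[
\gamma(\tfrac13)>-\tfrac49c+\tfrac13(0.82)+\tfrac23(0.14)>0.01.
\]

\end{document}
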